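\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qh}{\widehat{\mathbb{Q}}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nrd}{nrd}
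\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A GKZ theorem for arbitrary quaternion orders]
{A Gross-Kohnen-Zagier theorem \\ for arbitrary quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any order in an indefinite quaternion algebra over $\Q$, and let $v$
be a parametrization of an elliptic curve $E$ of odd analytic rank by the
Shimura curve of $R$. The special points of all discriminants are the multiples
of one point $Q$ by the coefficients of a Jacobi form $\psi_v$, and we give an
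exact formula for the height of $Q$. When the conductor of $E$ is the
discriminant of $R$ the height is $\deg(v)L'(E,1)/2\pi\|\psi_v\|^2$, with no
local correction factors, and $v\mapsto\psi_v$ is an isomorphism onto the
eigenspace of Jacobi forms attached to $E$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve whose analytic rank is odd, and denote its
conductor by $N$. The theorem of Gross, Kohnen and Zagier \cite[Theorem C]{GKZ}
on the Heegner points coming from $X_0(N)$ has three ingredients. The
eigenvalues of $E$ single out a Jacobi form $\phi$, by \cite{SZ}. The Heegner
points are the multiples of a single point $Q$ by the coefficients of $\phi$.
Finally, the height of $Q$ is an explicit multiple of $L'(E,1)/\|\phi\|^2$.

Kohen and Sirolli \cite[Theorem 10.4]{KS} carried the second statement over to
the non-split Cartan curve $X_{ns}^+(p)$, for $N=p^2$ and discriminants prime to
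$p$. Their Jacobi form has weight $6$ and a lattice index of rank $9$. It is a
Hecke eigenform, but it is built from the points and is not shown to be
determined by its eigenvalues. The height of $Q$ is not computed.

We prove all three statements for every conductor, every discriminant and every
quaternion order. Let $R$ be an order of reduced discriminant $N$ in an
indefinite quaternion algebra over $\Q$, possibly $M_2(\Q)$. It is the even
Clifford algebra of an even lattice $L$ of signature $(2,1)$. The Jacobian $J_R$
of its Shimura curve carries special cycles $Y_{D,s}$, indexed by negative
discriminants $D$ and classes $s\in L^\vee/L$. Let $\LL$ be a positive definite
lattice of rank $9$ with the same discriminant form as $L$. Let $S_{6,\LL}(E)$
be the space of Jacobi cuspforms of weight $6$ and index $\LL$ with the Hecke
eigenvalues and the Atkin-Lehner signs prescribed by $E$, as in
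\eqref{eqn:eigenspace}.

\begin{thm*}[Theorems \ref{thm:main} and \ref{thm:new}]
Let $E/\Q$ be an elliptic curve of conductor $N$ and odd analytic rank, and let
$R$ be any order as above. There exist an isomorphism
\[
 \Hom(J_R,E)\otimes\CC\longrightarrow S_{6,\LL}(E),\qquad v\mapsto\psi_v,
\]
and a point $Q\in E(\Q)\otimes\Q$ such that, for every non-zero $v:J_R\to E$ and
every $(D,s)$,
\[
 v(Y_{D,s})=c_{\psi_v}(D,s)\,Q
 \qquad\text{and}\qquad
 \pair{Q,Q}=\frac{\deg(v)\,L'(E,1)}{2\pi\,\|\psi_v\|^2}.
\]
\end{thm*}

The result holds for all newforms of weight $2$, trivial character and root
number $-1$. There is also a height formula for the forms which are old in
$J_R$. In it, $\deg(v)L(E,w)$ is replaced by the Dirichlet series of the Hecke
operators of $R$. Since the forms of root number $1$ do not contribute, this
determines the height of the generating series on the whole Jacobian. For
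$X_{ns}^+(p)$ we obtain the full statement of \cite[Theorem C]{GKZ}, with the
same constant (Corollary \ref{coro:cartan}). For other orders the special cycles
attached to a newform need not lie on a line in $J_R$, and we find the dimension
of their span.

The modularity of the generating series is known in general, by Borcherds
\cite{Bor} and by Yuan, Zhang and Zhang \cite{YZZ1}. What is at stake is its
height, and the identification of the Jacobi forms. The height formula was known
for newforms on $X_0(N)$ \cite{GKZ,BY}, and Kudla, Rapoport and Yang \cite{KRY}
proved an inner product formula for maximal orders in division algebras. An
adelic inner product formula for arbitrary level, in which the local factors are
left as integrals, was announced by He, Tian and Xiong (see \cite{Tian}).
Recently Du \cite{Du} has treated arithmetic doubling on $X_0(N)$ for all $N$,
taking the explicit height formula from \cite{BY}. On Cartan curves, Love,
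Studnia and Vonk \cite{LSV} have computed the intersections at finite primes of
special cycles of coprime fundamental discriminants.

Our main new tool is local. For every ternary lattice, the doubling integrals of
the cosets of $L$ in $L^\vee$ add up to the Godement-Jacquet integral of the
order $R$ (Propositions \ref{prop:index} and \ref{prop:sum}). The local
functional equation then evaluates this sum, with no classification of orders
and no exception at $2$. We also need the adelic formula with its exact
constant, and we prove it in Proposition \ref{prop:adelic}. The idea of deducing
such a formula from the general Gross-Zagier formula \cite{YZZ2} is that of He,
Tian and Xiong. We fix the constant by comparison with a quadratic twist on a
classical modular curve, so the theorem of Gross, Kohnen and Zagier is one of
our inputs.

\medskip

The plan of the article is the following. After fixing the setting, we study
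ternary lattices in Section \ref{sect:lattices}. Sections \ref{sect:cycles} to
\ref{sect:jacobi} introduce the special cycles, the parametrizations and the
Jacobi forms, and state the results which we quote. The local integrals are
computed in Section \ref{sect:local}, and the global constant in Section
\ref{sect:classical}. The main results are proved in Section \ref{sect:main},
and the last section contains two examples.

\section{Setting}

Let $(L,\beta)$ be an even lattice of signature $(2,1)$, with quadratic form
$\beta(x)=\frac12\beta(x,x)$, and let $V=L\otimes\Q$. Write $2N$ for the order
of $L^\vee/L$, and put $D(x)=4N\beta(x)$. The even Clifford algebra
$B=\Cl^+(V)$ is an indefinite quaternion algebra, and $R=\Cl^+(L)$ is an order
of reduced discriminant $N$. Every order in an indefinite quaternion algebra
over $\Q$ arises in this way \cite[Chapter 22]{Voi}. Conjugation identifies the
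algebraic group $G=B^\times/\Q^\times$ with $\SO(V)$. We write this action as
$x\mapsto h\cdot x$, and we put $G_p=G(\Q_p)$. The finite adeles are denoted by
$\Qh$, and $U_L=\prod_pU_{L_p}\subseteq G(\Qh)$ is the image of
$\widehat R^\times$.

Let $f=\sum a_nq^n$ be a normalized newform of weight $2$ for $\Gamma_0(N_f)$
which has a Jacquet-Langlands transfer to $B$. Let $\Pi=\bigotimes_p\Pi_p$ be
the finite part of the transfer. Each $\Pi_p$ is tempered and self-dual. We
assume that $N_f\mid N$. By Lemma \ref{lem:GJ}, whose proof does not use this
assumption, it holds whenever $\Pi^{U_L}\ne0$.

Let $\eps_p(f)$ be the local root number of $f$. Let $\eps_p(B)$ be $1$ if $B_p$
is split and $-1$ otherwise. We put
\[
 \eps_p=\eps_p(f)\,\eps_p(B),
\]
so that the root number of $f$ is $\eps(f)=-\prod_p\eps_p$. We denote by
$\chi_D$ the local or global quadratic character attached to $\sqrt D$, and by
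$f\otimes\chi_D$ the primitive twist. The $L$-functions have no archimedean
factors. The point $w=1$ is the center for $L(f,w)$ and the edge of the critical
strip for $L(\ad f,w)$. We write $\cC(\,\cdot\,)$ for the space of locally
constant functions of compact support, on which $G$ acts by
$(h\phi)(x)=\phi(h^{-1}\cdot x)$.

\section{Ternary lattices}\label{sect:lattices}

In this section $p$ is any prime and $L$ is any even $\Z_p$-lattice of rank $3$,
with basis $e_1,e_2,e_3$ and Gram determinant $-2N\neq0$. We define $V,B,R$ as
above. The reversal $c\mapsto\bar c$ of $\Cl(V)$ restricts to the conjugation of
$B$. We identify $\Cl(V)$ with $\bigwedge V$ by antisymmetrization, and we let
$\delta=4\,e_1\wedge e_2\wedge e_3$. Computing in an orthogonal basis shows that
$\delta$ is central, $\bar\delta=-\delta$ and $\delta^2=4N$. Thus $\delta V$ is
the trace zero part of $B$, and $(\delta x)^2=D(x)$.

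\begin{lemma}\label{lem:clifford}\leavevmode
\begin{enumerate}
\item The map $b\mapsto(b-\bar b)/\delta$ identifies $R/\Z_p$ with $L^\vee$.
\item Let $R^\sharp=\{b\in B:\trd(bR)\subseteq\Z_p\}$. Then
$\nrd(R^\sharp)\subseteq N^{-1}\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order $R$ has basis $1,e_2e_3,e_3e_1,e_1e_2$. The dual basis of the $e_i$
satisfies $\delta e_1^\vee=2\,e_2\wedge e_3=e_2e_3-e_3e_2$, and cyclically. This
proves (1).

Consider the right $R$-module $I=\frac{\delta}{2N}\Cl^-(L)$. The odd part
$\Cl^-(L)$ has basis $e_1,e_2,e_3,e_1e_2e_3$, and $e_1e_2e_3\in\delta/4+V$.
Hence $\trd(I)=\Z_p$, and so $I\subseteq R^\sharp$. If $x\in V$ and
$b-\bar b=\delta y$, then $\trd(\delta xb)=2N\beta(x,y)$. By (1), the trace zero
part of $R^\sharp$ is therefore $\frac{\delta}{2N}L\subseteq I$. It follows that
$I=R^\sharp$. For $c\in\Cl^-(L)$ we have $\nrd(\delta c/2N)=-c\bar c/N$, and
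$c\bar c\in\Cl(L)\cap\Q_p=\Z_p$.
\end{proof}

The next two proofs use the space $V\oplus V$ with the form $\beta(x)-\beta(y)$,
and its lattice
\[
 \Lambda=\{(x,y)\in L^\vee\oplus L^\vee : x-y\in L\}.
\]
This lattice is even and self-dual. The diagonal is a totally isotropic direct
summand of rank $3$, so $\Lambda$ is a sum of three hyperbolic planes. We call
an element of a lattice \emph{primitive} if it is not divisible by $p$.

\begin{prop}\label{prop:index}
Let $h\in R\cap B^\times$ be primitive. Then
$L_h=\{x\in L^\vee:h\cdot x-x\in L\}$ has index $|\nrd h|_p^{-1}$ in $L^\vee$.
In particular, $R^\times$ preserves $L$ and acts trivially on $L^\vee/L$.
\end{prop}

\begin{proof}
As a module, $L\oplus0$ is a direct summand of $\Lambda$. Hence $\Cl(L)$ is a
direct summand of $\Cl(\Lambda)$, and $h$ is primitive in $\Cl(\Lambda)$. It
belongs to $\GSpin(V\oplus V)$, has spinor norm $\nrd h$, and acts by
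$(x,y)\mapsto(h\cdot x,y)$. Thus $\Lambda\cap h^{-1}\Lambda$ is the preimage of
$L_h$ under the first projection $\Lambda\to L^\vee$, which is onto. So
\[
 [L^\vee:L_h]=[\Lambda:\Lambda\cap h^{-1}\Lambda].
\]

Let $u_i,u_i'$ $(1\le i\le3)$ be a hyperbolic basis of $\Lambda$. By the Cartan
decomposition, $h=k_1tk_2$ with $k_1,k_2\in\GSpin(\Lambda)(\Z_p)$ and
\[
 t=c\prod_{i=1}^3\left(p^{n_i}u_iu_i'+u_i'u_i\right),\qquad c\in\Q_p^\times .
\]
Interchanging $u_i$ and $u_i'$ if necessary, we may assume that $n_i\ge0$. Then
$t/c$ lies in $\Cl(\Lambda)$. It is primitive, because multiplication by it
fixes the non-zero idempotent $\prod u_i'u_i$. Since $t$ is primitive too, $c$
is a unit. Now $t$ has spinor norm $c^2p^{\sum n_i}$, and it multiplies $u_i$ by
$p^{n_i}$ and $u_i'$ by $p^{-n_i}$. Hence the index above is
$p^{\sum n_i}=|\nrd h|_p^{-1}$.
\end{proof}

The following fact is well known (compare \cite[\S1.9]{Nik}).

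\begin{lemma}\label{lem:witt}
Let $M\subseteq V$ be an even lattice and let $\gamma:L^\vee/L\to M^\vee/M$ be
an isomorphism of discriminant forms. Then $\gamma$ is induced by an element of
$\Orth(V)$ which maps $L$ onto $M$.
\end{lemma}

\begin{proof}
The lattice
$\Lambda'=\{(x,y)\in M^\vee\oplus L^\vee:x+M=\gamma(y+L)\}$ is even and
self-dual. Being maximal lattices in the same space, $\Lambda$ and $\Lambda'$
are isometric. Both contain $0\oplus L$ as a direct summand of the underlying
module. By Witt's extension theorem over local rings \cite[\S4]{Kne}, some
isometry $\Lambda\to\Lambda'$ is the identity on $0\oplus L$. Its restriction to
$V\oplus0$ has the required properties.
\end{proof}

\section{Special cycles}\label{sect:cycles}

We return to the global setting. For a compact open subgroup
$U\subseteq G(\Qh)$, let $X_U/\Q$ be the Shimura curve with complex points
\[
 G(\Q)\backslash(\CC\setminus\RR)\times G(\Qh)/U,
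\]
completed by its cusps if $B$ is split. It need not be geometrically connected.
Let $J_U$ be its Jacobian. We map divisors to $J_U\otimes\Q$ by subtracting, on
each geometric component, the multiple of the Hodge class which has the same
degree. By the Manin-Drinfeld theorem the cusps are mapped to $0$. For $U=U_L$
we write $X_R$ and $J_R$.

Let $x\in V$ with $D=D(x)<0$. Its stabilizer in $G$ is the torus
$T=K^\times/\Q^\times$, where $K=\Q(\delta x)\simeq\Q(\sqrt D)$. This torus has
two fixed points $z_x^\pm\in\CC\setminus\RR$. For $\phi\in\cC(V(\Qh))^U$ let
\[
 Y(D,\phi)=\sum_{h\in T(\Q)\backslash G(\Qh)/U}
 \frac{\phi(h^{-1}\cdot x)}{\#\left(T(\Q)\cap hUh^{-1}\right)}
 \left([z_x^+,h]+[z_x^-,h]\right).
\]
These are Kudla's weighted cycles (see \cite{YZZ1}). They depend only on $D$ and
$\phi$, they are defined over $\Q$, and they are compatible with pullback. We
put $Y(D,\phi)=0$ if there is no such $x$.

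For $s\in L^\vee/L$ let $\phi_s$ be the characteristic function of
$s+\widehat L$. By Proposition \ref{prop:index} it is fixed by $U_L$, and we
define
\[
 Y_{D,s}=Y(D,\phi_s)\qquad\in J_R(\Q)\otimes\Q .
\]
If $R\subseteq M_2(\Q)$ is an Eichler order, then $X_R=X_0(N)$ and
$Y_{D,s}=P_{D,s}+P_{D,-s}$ in the notation of \cite{GKZ}. These are the divisors
used in \cite{BY}.

\section{Modular parametrizations and the Gross-Zagier formula}\label{sect:param}

The Lie algebra of $G_p$ is $B_p/\Q_p$. We give $R_p/\Z_p$ the volume $|N|_p$,
and we use the associated Haar measure on $G_p$. It does not depend on the order
$R$, and $\vol(U_{L_p})=1-p^{-2}$ for $p\nmid N$. By the volume formula for
maximal orders \cite[Chapter 39]{Voi}, the hyperbolic area of $X_U$ is
$2/(\pi\vol(U))$, for all $B$ and $U$.

Let $A/\Q$ be the abelian variety attached to $f$, with a fixed polarization,
and let $F\subseteq\RR$ be the field generated by the $a_n$. Following
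\cite{YZZ2} we realize $\Pi$ by
\[
 \Pi^U=\left(\Hom(J_U,A)\otimes\Q\right)\otimes_F\CC ,
\]
with $G(\Qh)$ acting by right translation. A vector $v\in\Pi^U$ maps divisors to
$A(\overline\Q)_f=(A(\overline\Q)\otimes\Q)\otimes_F\CC$. The $F$-valued pairing
$v\circ v'^\vee$ extends to a positive Hermitian form $\deg(v,v')$ on $\Pi^U$.
We write $\deg(v)=\deg(v,v)$; for an elliptic curve this is the degree of the
parametrization. The form
\[
 (v,v')=\vol(U)\deg(v,v')
\]
is independent of $U$ and $G(\Qh)$-invariant. We factor it into local inner
products.

We write $\pair{\cdot,\cdot}$ for the N\'eron-Tate pairings over $\Q$, extended
to Hermitian forms. If $v_1,\dots,v_m$ is a real basis of $\Pi^U$ which is
orthonormal for $\deg$, then $\sum v_i^\vee v_i$ is the projection
$y\mapsto y^f$ onto the $f$-isotypic component. Hence
\begin{equation}\label{eqn:projection}
 \pair{y^f,y'^f}=\sum_{i=1}^m\pair{v_i(y),v_i(y')},
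 \qquad y,y'\in J_U(\Q)\otimes\CC .
\end{equation}

Let $x\in V_p$ with $D=D(x)\ne0$. Let $K_p=\Q_p[\delta x]$, of discriminant
$d_K$, and let $T_p=K_p^\times/\Q_p^\times$ be the stabilizer of $x$. We give
$\OO_{K_p}^\times/\Z_p^\times$ the volume $|d_K|_p^{1/2}$. For $v\in\Pi_p$ put
\[
 \alpha_x(v)=\int_{T_p}(tv,v)\,dt,\qquad
 \alpha_x^*(v)=\frac{L_p(\chi_D,1)\,L_p(\ad f,1)}
 {\zeta_p(2)\,L_p(f,1)\,L_p(f\otimes\chi_D,1)}\,\alpha_x(v).
\]
These are Hermitian forms on the $T_p$-coinvariants of $\Pi_p$. By \cite{Wa85},
$\alpha_x\ne0$ if and only if $\Pi_p$ has a non-zero $T_p$-invariant functional.
By \cite{Tun,Sai}, this happens if and only if
\begin{equation}\label{eqn:tunnell}
 \eps_p(f)\,\eps_p(f\otimes\chi_D)=\chi_{D,p}(-1)\,\eps_p(B).
\end{equation}
For $p\nmid N$ this condition holds for every $D$.

\begin{thm}[{\cite[Theorem 1.2]{YZZ2}}]\label{thm:yzz}
Assume that $\eps(f)=-1$. Let $x\in V$ with $D=D(x)<0$, let
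$v=\bigotimes v_p\in\Pi$, and put
$P_x(v)=\int_{T(\Q)\backslash T(\Qh)}v([z_x^+,t])\,dt$. Then
\[
 \pair{P_x(v),P_x(v)}
 =c_0\,\frac{L'(f,1)\,L(f\otimes\chi_D,1)}{L(\ad f,1)}\prod_p\alpha_x^*(v_p),
\]
where $c_0>0$ is an absolute constant.
\end{thm}

In \cite{YZZ2} the integral is replaced by an average. Our torus quotient has
volume $L(\chi_D,1)/\pi$, which accounts for the factor $L(\chi_D,1)^{-2}$ found
there. The pairing used there is $\deg$ divided by the volume of $X_U$, an
absolute multiple of ours. The archimedean factors do not depend on $f$, $B$ or
$D$, and are absorbed in $c_0$. We will not need the value of $c_0$.

\section{Vector valued and Jacobi modular forms}\label{sect:jacobi}

By \cite[Corollary 1.13.5]{Nik}, $L\oplus E_8$ is the sum of a hyperbolic plane
and a positive definite even lattice $\LL$ of rank $9$. As in
\cite[Section 8]{KS}, the theta decomposition identifies the space $S_{6,\LL}$
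of Jacobi cuspforms with the space $S_{3/2}(\rho_L^*)$ of cuspforms for the dual
Weil representation of $L^\vee/L$. We write the components of
$\psi\in S_{6,\LL}$ as
\[
 \psi_s=\sum_{D<0}c_\psi(D,s)\,q^{-D/4N},\qquad s\in L^\vee/L .
\]
In the notation of \cite{KS}, $c_\psi(D,s)$ is the coefficient of index
$(\beta(s)-D/4N,s)$.

Let $\cS$ be the space of all cuspforms of weight $3/2$ for congruence
subgroups. For $\varphi\in\cS$ of level $\Gamma$, and for $\psi\in S_{6,\LL}$,
put
\[
 \|\varphi\|^2=\frac1{[\SL_2(\Z):\pm\Gamma]}\int_{\Gamma\backslash\HH}
 |\varphi(x+iy)|^2y^{3/2}\,\frac{dx\,dy}{y^2},
 \qquad
 \|\psi\|^2=\frac1{4\sqrt N}\sum_s\|\psi_s\|^2 .
\]
For classical Jacobi forms of index $N$ the last expression is the norm used in
\cite{GKZ}.

For a prime $\ell\nmid2N$ the Hecke operator $\bT_\ell$ is given by
\[
 c_{\bT_\ell\psi}(D,s)=c_\psi(D\ell^2,s\ell)
 +\genfrac(){}{}{D}{\ell}c_\psi(D,s)+\ell\,c_\psi(D/\ell^2,s/\ell).
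\]
The Atkin-Lehner involution $W_p$ changes the sign of the $p$-part of $s$. We
define
\begin{equation}\label{eqn:eigenspace}
 S_{6,\LL}(f)=\{\psi\in S_{6,\LL} :
 \bT_\ell\psi=a_\ell\psi\ \ (\ell\nmid2N),\quad
 W_p\psi=\eps_p\psi\ \ (p\mid N)\}.
\end{equation}

The metaplectic group $\Mp_2(\Qh)$ acts unitarily on $\cS$. It acts on
$\cC(V(\Qh))$ by the Weil representation of $(V,-\beta)$, commuting with
$\Orth(V)$. Let $\cC_L=\bigotimes_p\cC_{L_p}$ be the span of the $\phi_s$.
Sending $\psi$ to the map $\phi_s\mapsto\psi_s$ identifies $S_{6,\LL}$ with
$\Hom_{\Mp_2(\Zh)}(\cC_L,\cS)$. Let
\[
 \theta_p:\cC(V_p)\otimes\Pi_p\longrightarrow\sigma_p
\]
be the projection onto the $G_p$-coinvariants, and let
$\sigma=\bigotimes_p\sigma_p$.

\begin{thm}[Waldspurger \cite{Wa80,Wa91}]\label{thm:wald}\leavevmode
\begin{enumerate}
\item The representation $\sigma_p$ of $\Mp_2(\Q_p)$ is non-zero and
irreducible. The element $-1\in\Orth(V_p)$, acting on $\cC(V_p)$, induces on
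$\sigma_p$ the scalar $\eps_p$.
\item If $\eps(f)=-1$, then $\sigma$ occurs in $\cS$ exactly once. Let $\sigma'$
be any other irreducible constituent of $\cS$ which agrees with $\sigma$ at
almost all primes. Then $\sigma_p$ and $\sigma'_p$ have different central
characters for some $p\mid N_f$.
\end{enumerate}
\end{thm}

For (1) in this form see \cite[Theorems 1.4 and 8.1]{GS}; the Howe duality
needed there for $p=2$ is proved in \cite{GT}. For (2) see also \cite{GI}. When
$\eps(f)=-1$ we fix an embedding $\sigma\subseteq\cS$, and we write
$\theta:\cC(V(\Qh))\otimes\Pi\to\cS$ for the resulting map.

\begin{lemma}\label{lem:eigenspace}
If $\eps(f)=-1$, then
$S_{6,\LL}(f)=\bigotimes_p\Hom_{\Mp_2(\Z_p)}(\cC_{L_p},\sigma_p)$.
\end{lemma}

\begin{proof}
The space $S_{6,\LL}$ is the direct sum of the spaces
$\Hom_{\Mp_2(\Zh)}(\cC_L,\sigma')$, over the constituents $\sigma'$ of $\cS$.
The operator $\bT_\ell$ generates the spherical Hecke algebra, and it acts on a
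non-zero summand by $a_\ell$ exactly when $\sigma'_\ell\simeq\sigma_\ell$. A
lift of $-1\in\SL_2(\Z_p)$ acts on $\cC(V_p)$ as a scalar multiple of
$-1\in\Orth(V_p)$. By part (1) of Theorem \ref{thm:wald}, $W_p$ therefore acts
on the summand by $\eps_p$ exactly when $\sigma'_p$ and $\sigma_p$ have the same
central character. Now apply part (2).
\end{proof}

For $\xi=\phi\otimes v\in\cC(V(\Qh))\otimes\Pi$, and any $U$ fixing $\phi$ and
$v$, put
\[
 P(D,\xi)=\vol(U)\,v\left(Y(D,\phi)\right)\qquad\in A(\Q)_f .
\]
If $D=D(x)$, the definition of the cycles gives $P(D,\xi)=I^+(\xi)+I^-(\xi)$,
where
\[
 I^\pm(\xi)=\int_{T(\Q)\backslash G(\Qh)}
 \phi(h^{-1}\cdot x)\,v([z_x^\pm,h])\,dh .
\]
In particular $P(D,\xi)$ is independent of $U$, and it is a $G(\Qh)$-invariant
linear function of $\xi$.

\begin{prop}\label{prop:series}
If $\eps(f)=1$, then $P(D,\xi)=0$. If $\eps(f)=-1$, then $P(D,\xi)=2I^+(\xi)$,
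and there is a unique $Q\in A(\Q)_f$ such that
\[
 \sum_{D<0}P(D,\xi)\,q^{-D/4N}=\theta(\xi)\,Q\qquad\text{for all }\xi .
\]
\end{prop}

\begin{proof}
Choose $j\in G(\Q)$ with $j\cdot x=-x$. It normalizes $T$ and interchanges
$z_x^+$ and $z_x^-$. Substituting $jh$ for $h$, we see that
$I^-(\phi\otimes v)$ is obtained from $I^+(\phi\otimes v)$ by replacing
$\phi(y)$ with $\phi(-y)$. Since $I^+$ is $G(\Qh)$-invariant, it factors through
$\sigma$. So Theorem \ref{thm:wald} gives
$I^-=\prod_p\eps_p\cdot I^+=-\eps(f)I^+$.

By \cite{Bor} and \cite{YZZ1}, the generating series of the $Y(D,\phi)$ in the
Picard group of the open curve is a modular form of weight $3/2$, which depends
$\Mp_2(\Qh)$-equivariantly on $\phi$. Its constant term is a multiple of the
Hodge class, which is killed by $v$. As this holds for all $\phi$, the series in
the statement is cuspidal. It thus defines an equivariant map
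$\sigma\to\cS\otimes A(\Q)_f$, and the result follows because $\sigma$ occurs
once in $\cS$.
\end{proof}

\section{The local integrals}\label{sect:local}

Fix a prime $p$. Let $M\subseteq V_p$ be an even lattice, let $R_M=\Cl^+(M)$,
and let $U_M\subseteq G_p$ be the image of $R_M^\times$. For $v\in\Pi_p^{U_M}$
put $\bT(p^k)v=\sum hv$, where $h$ runs over the elements of $R_M$ with
$\ord_p(\nrd h)=k$, modulo $R_M^\times$ on the right.

\begin{lemma}\label{lem:GJ}
Let $n=\ord_p\left(\frac12\#M^\vee/M\right)$ and $c=\ord_pN_f$. If
$\Pi_p^{U_M}\ne0$, then $c\le n$ and
\[
 \sum_{k\ge0}\bT(p^k)\,p^{-kw}=L_p(f,w)\,\cP_M(p^{-w}),
\]
where $\cP_M$ is an operator valued polynomial of degree at most $n-c$ with
$\cP_M(0)=1$. In particular, $\cP_M=1$ if $c=n$.
\end{lemma}

\begin{proof}
Put $X=p^{-w}$ and give $R_M^\times$ volume $1$. For $\Phi\in\cC(B_p)$ and a
matrix coefficient $\mu$ of $\Pi_p$ let
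\[
 \Xi(\Phi,\mu,w)=L_p(f,w)^{-1}\int_{B_p^\times}
 \Phi(h)\,\mu(h)\,|\nrd h|_p^w\,d^\times h .
\]
By \cite[Theorem 3.3]{GJ} and \cite[\S\S13--15]{JL}, this is a Laurent
polynomial in $X$, and
\[
 \Xi(\widehat\Phi,\check\mu,2-w)=\kappa\,X^c\,\Xi(\Phi,\mu,w)
\]
for a constant $\kappa\neq0$. Here $\check\mu(h)=\mu(h^{-1})$, and the Fourier
transform is taken with respect to $\trd$ and a character of conductor $\Z_p$.

Take $\Phi=\one_{R_M}$ and $\mu(h)=(hv,v')$, with $v,v'\in\Pi_p^{U_M}$. Then
$\Xi(\Phi,\mu,w)=(\cP_M(X)v,v')$ is a polynomial with constant term $(v,v')$.
The function $\widehat\Phi$ is supported on $R_M^\sharp$. By Lemma
\ref{lem:clifford}, only powers $X^k$ with $k\ge-n$ occur in
$\Xi(\widehat\Phi,\check\mu,w)$. Hence only powers with $k\le n$ occur in
$\Xi(\widehat\Phi,\check\mu,2-w)$, and $c+\deg\cP_M\le n$.
\end{proof}

Give $L_p^\vee$ volume $1$, and use the corresponding $L^2$ product on
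$\cC(V_p)$. The normalized doubling integral is the Hermitian form on
$\cC(V_p)\otimes\Pi_p$ given by
\[
 Z_p(\xi)=\frac{\zeta_p(2)}{L_p(f,1)}\int_{G_p}(h\xi,\xi)\,dh .
\]
It converges absolutely, because $\Pi_p$ is tempered and
$(h\phi,\phi')\ll|\nrd h|_p$ for primitive $h\in R_p$. It factors through
$\sigma_p$ and is invariant under $\Mp_2(\Q_p)$. In this section $\phi_s$ is the
characteristic function of $s+L_p$.

\begin{prop}\label{prop:sum}
For every $v\in\Pi_p^{U_{L_p}}$ we have
\[
 \sum_{s\in L_p^\vee/L_p}Z_p(\phi_s\otimes v)
 =\vol(U_{L_p})\left(\cP_{L_p}(p^{-1})v,v\right).
\]
\end{prop}

\begin{proof}
Represent each element of $G_p$ by a primitive $h\in R_p$. The sum
$\sum_s(h\phi_s,\phi_s)$ is the volume of
$\{x\in L_p^\vee:h\cdot x-x\in L_p\}$, which is $|\nrd h|_p$ by Proposition
\ref{prop:index}. Every element of $R_p\cap B_p^\times$ is uniquely $p^j$ times
a primitive one, with $j\ge0$. Therefore
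\[
 \zeta_p(2)\int_{G_p}|\nrd h|_p\,(hv,v)\,dh
 =\vol(U_{L_p})\sum_{k\ge0}(\bT(p^k)v,v)\,p^{-k},
\]
and we conclude by Lemma \ref{lem:GJ}.
\end{proof}

\begin{prop}\label{prop:iso}
If $\ord_pN_f=\ord_pN$, then $v\mapsto\theta_p(\,\cdot\otimes v)$ is an
isomorphism
\[
 \Pi_p^{U_{L_p}}\longrightarrow\Hom_{\Mp_2(\Z_p)}(\cC_{L_p},\sigma_p).
\]
\end{prop}

\begin{proof}
Since $\cP_{L_p}=1$, the map is injective by Proposition \ref{prop:sum}.

We prove that it is onto. As $\Mp_2(\Z_p)$ is compact, every equivariant map
$\cC_{L_p}\to\sigma_p$ lifts to $\cC(V_p)\otimes\Pi_p$. So it is a sum of maps
\begin{equation}\label{eqn:iota}
 \phi\mapsto\theta_p(\iota(\phi)\otimes v),
\end{equation}
with $v\in\Pi_p$ and $\iota:\cC_{L_p}\to\cC_M$ equivariant, where $M=p^kL_p$ for
some large $k$. Through their matrices, such maps $\iota$ are the invariants of
the Weil representation of the discriminant form
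\[
 (L_p^\vee/L_p,\beta)\oplus(M^\vee/M,-\beta).
\]
This form has a self-dual isotropic subgroup, namely the diagonal image of
$L_p^\vee$. By a theorem of Nebe, Rains and Sloane \cite{NRS} and of Skoruppa
(see \cite[Section 3]{Bie} for a proof), the invariants of such a form are
spanned by the characteristic functions of its self-dual isotropic subgroups. We
may therefore assume that $\iota$ comes from one such subgroup $I$.

The intersections of $I$ with the two summands are $L'/L_p$ and $M'/M$, for some
even lattices $L'$ and $M'$. Since $I=I^\perp$, its projections are
$L'^\vee/L_p$ and $M'^\vee/M$, and $I$ induces an isomorphism of discriminant
forms $\gamma:L'^\vee/L'\to M'^\vee/M'$. The function $\iota(\phi_s)$ is the
characteristic function of the coset $\gamma(s)$ if $s\in L'^\vee$, and is zero
otherwise. By Proposition \ref{prop:index} it is fixed by $U_{M'}$. Averaging
over this group, we may assume in \eqref{eqn:iota} that $v\in\Pi_p^{U_{M'}}$.

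If $L'\ne L_p$, then $M'^\vee/M'$ is smaller than $L_p^\vee/L_p$, and $v=0$ by
Lemma \ref{lem:GJ}. If $L'=L_p$, then by Lemma \ref{lem:witt} the map $\iota$ is
the action of an element $\pm h$ of $\Orth(V_p)=\{\pm1\}\times G_p$, with
$h\cdot L_p=M'$. By Theorem \ref{thm:wald}, the map \eqref{eqn:iota} is then
$\pm\theta_p(\,\cdot\otimes h^{-1}v)$, and $h^{-1}v$ is fixed by $U_{L_p}$.
\end{proof}

We now relate $Z_p$ to the local factors of Theorem \ref{thm:yzz}. For
$\xi=\phi\otimes v$ and $x\in V_p$ with $D=D(x)\ne0$, put
\[
 \xi_x=\int_{T_p\backslash G_p}\phi(h^{-1}\cdot x)\,hv\,dh,
 \qquad \cW_p(D,\xi)=\alpha_x^*(\xi_x).
\]
The integrand has compact support and takes values in the $T_p$-coinvariants of
$\Pi_p$. The vectors with $D(x)=D$ form one $G_p$-orbit, so $\cW_p(D,\xi)$ does
not depend on $x$. We set it equal to $0$ if there is no such vector.

\begin{lemma}\label{lem:fubini}
If $\Z_p$ has volume $1$ for $dD$, then
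\[
 Z_p(\xi)=\frac{\zeta_p(2)^2}{|2N|_p\,L_p(\ad f,1)}
 \int_{\Q_p}|D|_p^{1/2}\,L_p(f\otimes\chi_D,1)\,\cW_p(D,\xi)\,dD .
\]
\end{lemma}

\begin{proof}
We disintegrate the measure $dy$ of $V_p$ along the fibers of $y\mapsto D(y)$.
Identify $y\in V_p$ with $\delta y/2$ in the Lie algebra $B_p/\Q_p$. By Lemma
\ref{lem:clifford}, the measure of $G_p$ corresponds to $|N|_p\,dy$. Fix $x$
with $D=D(x)\ne0$. Write $y=ux+y'$ with $y'\perp x$, and $dy=du\,dy'$. The
lattice $\OO_{K_p}/\Z_p$ has volume $|d_K/D|_p^{1/2}$ for $du$, so the
associated measure on $T_p$ gives $\OO_{K_p}^\times/\Z_p^\times$ the volume
$|d_K/D|_p^{1/2}L_p(\chi_D,1)^{-1}$. Thus $dt$ corresponds to
$|D|_p^{1/2}L_p(\chi_D,1)\,du$.

The differential of $h\mapsto h^{-1}\cdot x$ is the endomorphism
$y'\mapsto[\delta x/2,y']$ of $x^\perp$, whose eigenvalues are $\pm\sqrt D$.
Moreover $dD=|2D|_p\,du$ at $x$. Hence, if $d\dot h$ is the quotient measure on
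the fiber $T_p\backslash G_p$,
\[
 dy=|2N|_p^{-1}\,|D|_p^{1/2}\,L_p(\chi_D,1)\;d\dot h\,dD .
\]
Insert this in
\[
 \int_{G_p}(h\xi,\xi)\,dh
 =\int_{V_p}\int_{G_p}\phi(h^{-1}\cdot y)\,\overline{\phi(y)}\,(hv,v)\,dh\,dy .
\]
Put $y=k^{-1}\cdot x$ and replace $h$ by $k^{-1}h$. The integral over the fiber
becomes
\[
 \int_{T_p\backslash G_p}\int_{G_p}
 \phi(h^{-1}\cdot x)\,\overline{\phi(k^{-1}\cdot x)}\,(hv,kv)\,dh\,d\dot k
 =\alpha_x(\xi_x).
\]
The result follows from the definitions of $Z_p$ and $\alpha_x^*$.
\end{proof}

For $p\nmid2N$ let $\xi_p^\circ=\one_{L_p}\otimes v$, where $v$ is a spherical
unit vector. By Proposition \ref{prop:sum}, $Z_p(\xi_p^\circ)=1-p^{-2}$.

\begin{lemma}\label{lem:unramified}
Let $p\nmid2N$ and let $D=p^{2k}D_0$ with $\ord_pD_0\in\{0,1\}$. Then
\[
 \cW_p(D,\xi_p^\circ)=(1-p^{-2})^2\,|D_0|_p^{-1/2}\,b_k^2,
\]
where $b_k=0$ for $k<0$, $b_0=1$, $b_1=a_p-\genfrac(){}{}{D_0}{p}$, and
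$b_{k+1}=a_pb_k-pb_{k-1}$ for $k\ge1$. In particular this number does not depend
on $L$, and for $\Delta\in\Z_p^\times$ it does not change when $(f,D)$ is
replaced by $(f\otimes\chi_\Delta,D/\Delta)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_p^\circ$. We have $R_p=M_2(\Z_p)$, with trace zero part
$\delta L_p$. The case $k<0$ is clear. Take $x\in L_p$ with $D(x)=D_0$. The
embeddings of $\OO_{K_p}$ in $M_2(\Z_p)$ are all conjugate, so
$h^{-1}\cdot x\in L_p$ if and only if $h\in T_pU_{L_p}$. Hence
$\xi_x=(1-p^{-2})|D_0|_p^{-1/2}v$. Next, $\alpha_x^*(v)=|D_0|_p^{1/2}$. For
$p\nmid D_0$ this is the unramified computation of \cite{Wa85}. For $p\mid D_0$
the torus consists of two cosets of the units, so that
$\alpha_x(v)=|D_0|_p^{1/2}\left(1+\frac{a_p}{p+1}\right)$, while the normalizing
factor is $\frac{p+1}{p+1+a_p}$. This settles the case $k=0$.

Let $y\in V_p$ with $D(y)\in\Z_p$. Counting the sublattices of index $p$ in
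$\Z_p^2$ which are stable under $\delta y$ gives
\[
 (\bT(p)\one_{L_p})(y)=\one_{L_p}(py)
 +\genfrac(){}{}{D(y)}{p}\one_{L_p}(y)+p\,\one_{L_p}(y/p).
\]
The map $\xi\mapsto\xi_y$ is $G_p$-invariant and $\bT(p)v=a_pv$. Hence
$a_p\,\xi_y=\xi_{py}+\genfrac(){}{}{D(y)}{p}\xi_y+p\,\xi_{y/p}$, and so
$\xi_{p^kx}=b_k\xi_x$. Finally, the twist multiplies $b_k$ by
$\chi_\Delta(p)^k$.
\end{proof}

\section{Relation with classical modular curves}\label{sect:classical}

In this section $\eps(f)=-1$. We first choose a twist of $f$, which we will
study on a classical modular curve.

\begin{lemma}\label{lem:twist}
There exists a positive fundamental discriminant $\Delta$ with the following
properties.
\begin{enumerate}
\item For every $p$ there is $x_p\in V_p$ with $D(x_p)=\Delta$ and
$\alpha_{x_p}\ne0$.
\item The newform $g=f\otimes\chi_\Delta$ satisfies $\eps(g)=-1$ and
$L'(g,1)\ne0$.
\end{enumerate}
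\end{lemma}

\begin{proof}
For each $p\mid2N$ there is an anisotropic $y_p\in V_p$ with $\alpha_{y_p}\ne0$.
If $B_p$ is split, take $D(y_p)=1$ and use \eqref{eqn:tunnell}. Otherwise $G_p$
is compact and, since $\sigma_p\ne0$, the representation $\Pi_p$ embeds in
$\cC(V_p)$. Evaluation at a suitable $y_p\ne0$ is then a non-zero functional,
invariant under the stabilizer of $y_p$.

Consider the positive fundamental discriminants $\Delta$ lying in
$D(y_p)\Q_p^{\times2}$ for all $p\mid2N$. They satisfy (1), since for
$p\nmid 2N$ the space $V_p$ is isotropic and \eqref{eqn:tunnell} is automatic.
Multiplying \eqref{eqn:tunnell} over all $p$ gives
$\eps(f\otimes\chi_\Delta)=\eps(f)=-1$ for all of them. By \cite[Theorem B]{FH},
a family of quadratic twists with prescribed components at finitely many places
and with root number $-1$ has infinitely many members with non-zero central
derivative.
\end{proof}

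Let $Z=\prod_pZ_p$, which is an invariant Hermitian form on $\sigma$. For
$v\in\Pi^{U_L}$ let $\psi_v$ be the Jacobi form with components
\begin{equation}\label{eqn:psi}
 \psi_{v,s}=\vol(U_L)^{-1}\,\theta(\phi_s\otimes v).
\end{equation}
It lies in $S_{6,\LL}(f)$ by Lemma \ref{lem:eigenspace}. Let
$\cP=\prod_{p\mid N}\cP_{L_p}(p^{-1})$, acting on $\Pi^{U_L}$, and let $Q$ be as
in Proposition \ref{prop:series}.

\begin{prop}\label{prop:adelic}
There is a real number $\lambda\ne0$ such that
$\|\theta(\xi)\|^2=4\lambda\sqrt N\,Z(\xi)$ for all $\xi$. It satisfies
\begin{align}
 \|\psi_v\|^2&=\lambda\deg(\cP v,v)\qquad(v\in\Pi^{U_L}),\label{eqn:norm}\\
 \lambda\pair{Q,Q}&=\frac{L'(f,1)}{2\pi}.\label{eqn:lambda}
\end{align}
\end{prop}

\begin{proof}
Let $\Delta$, $g$ and $x_p$ be as in Lemma \ref{lem:twist}. Let $\Sigma$ be a
finite set of primes containing those which divide $2N\Delta$, and let $r$ be
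the product of its elements.

\emph{Step 1: a test vector.}
For $p\in\Sigma$ choose $v_p$ with $\alpha_{x_p}(v_p)\ne0$, and a compact open
subgroup $U_p\subseteq G_p$ fixing it. Let $\phi_p$ be the characteristic
function of the compact open set $(1+2p\Z_p)\,U_p\cdot x_p$, and put
$\xi_p=\phi_p\otimes v_p$. Squaring is a bijection from $1+2p\Z_p$ onto
$1+4p\Z_p$. It follows that $\cW_p(D,\xi_p)$ vanishes unless
$D\in\Delta(1+4p\Z_p)$, and that on this set it has the constant value
\[
 \omega_p=\vol(T_p\backslash T_pU_p)^2\,\alpha_{x_p}^*(v_p)\ne0 .
\]
By Lemma \ref{lem:fubini}, and since $\ad f=\ad g$,
\[
 Z_p(\xi_p)=\frac{|2p|_p\,\zeta_p(2)^2\,L_p(g,1)}{L_p(\ad g,1)}\cdot
 \frac{|\Delta|_p^{3/2}}{|N|_p}\,\omega_p .
\]
Put $\xi_p=\xi_p^\circ$ for $p\notin\Sigma$, and $\xi=\bigotimes\xi_p$. Then
\begin{equation}\label{eqn:Ztest}
 Z(\xi)=k(g,\Sigma)\,N\Delta^{-3/2}\prod_{p\in\Sigma}\omega_p,
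\end{equation}
where $k(g,\Sigma)\ne0$ depends only on $g$ and $\Sigma$.

In particular $Z\neq0$. Invariant Hermitian forms on the irreducible admissible
representation $\sigma$ are proportional, so $\lambda$ exists. By Proposition
\ref{prop:sum} we have
$\sum_sZ(\phi_s\otimes v)=\vol(U_L)^2\deg(\cP v,v)$, which gives
\eqref{eqn:norm}.

\emph{Step 2: the Fourier coefficients.}
Let $D=D(x)<0$. Integrating first over $T(\Q)\backslash T(\Qh)$, we see that
$I^+(\xi)$ is the value of $P_x$ at $\bigotimes_p(\xi_p)_x$. By Proposition
\ref{prop:series} and Theorem \ref{thm:yzz},
\begin{equation}\label{eqn:coefficient}
 \pair{P(D,\xi),P(D,\xi)}
 =4c_0\,\frac{L'(f,1)\,L(f\otimes\chi_D,1)}{L(\ad f,1)}\prod_p\cW_p(D,\xi_p).
\end{equation}
If $D<0$ is not of the form $D(x)$, both sides vanish by the Hasse-Minkowski
theorem. If $L'(f,1)=0$ we get $\theta(\xi)Q=0$. Since $\theta(\xi)\ne0$, this
gives $Q=0$, and \eqref{eqn:lambda} holds. From now on we assume that
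$L'(f,1)\ne0$.

\emph{Step 3: their mean value.}
By the Rankin-Selberg method \cite{Ran}, every $\varphi=\sum b(m)q^m$ in $\cS$
satisfies
\[
 \lim_{X\to\infty}X^{-3/2}\sum_{m\le X}|b(m)|^2=32\,\|\varphi\|^2 .
\]
We apply this to $\theta(\xi)$. The right hand side of \eqref{eqn:coefficient}
vanishes unless $D=\Delta d$ for a negative integer $d\equiv1\pmod{4r}$, and
then $m=\Delta|d|/4N$. Therefore
\begin{equation}\label{eqn:mean}
 128\,\lambda\sqrt N\,Z(\xi)\pair{Q,Q}
 =\left(\frac{4N}{\Delta}\right)^{3/2}
 \frac{4c_0\,L'(f,1)}{L(\ad g,1)}\;\mu\prod_{p\in\Sigma}\omega_p,
\end{equation}
where
\[
 \mu=\lim_{X\to\infty}X^{-3/2}
 \sum_{\substack{0<-d\le X\\ d\equiv1\ (4r)}}
 L(g\otimes\chi_d,1)\prod_{p\notin\Sigma}\cW_p(\Delta d,\xi_p^\circ).
\]
This limit exists because $L'(f,1)\ne0$. By Lemma \ref{lem:unramified}, each
term of the sum depends only on $g$, $\Sigma$ and $d$. When we substitute
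\eqref{eqn:Ztest} in \eqref{eqn:mean}, the numbers $N$, $\Delta$ and $\omega_p$
cancel. We are left with
\begin{equation}\label{eqn:ratio}
 \frac{\lambda\pair{Q,Q}}{L'(f,1)}
 =\frac{c_0\,\mu}{4\,k(g,\Sigma)\,L(\ad g,1)},
\end{equation}
and the right hand side depends only on $g$ and $\Sigma$.

\emph{Step 4: the comparison.}
Repeat the previous steps with $g$ in place of $f$, the lattice of $X_0(N_g)$ in
place of $L$, the number $1$ in place of $\Delta$, and the same set $\Sigma$.
This is legitimate: $\Sigma$ contains the primes dividing $2N_g$, the derivative
$L'(g,1)$ is non-zero, and \eqref{eqn:tunnell} holds for $D=1$ because the
algebra is split. The right hand side of \eqref{eqn:ratio} is unchanged. So it
suffices to prove \eqref{eqn:lambda} for $g$ on $X_0(N_g)$.

In that case $\cP=1$ and $\Pi^{U_L}$ is spanned by one vector $v$, with
$\deg(v)=1$. By \eqref{eqn:norm}, $\|\psi_v\|^2=\lambda$, so $\psi_v$
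corresponds to a non-zero multiple of the classical Jacobi newform of $g$. We
use the theorem of Gross, Kohnen and Zagier in the form
\cite[Theorems 7.6 and 7.7]{BY}. It states that
$Y_{D,s}^g=c_{\psi_v}(D,s)\,y$, with
\[
 \pair{y,y}=\frac{2\sqrt{N_g}\;L'(g,1)}{\pi\sum_s\|\psi_{v,s}\|^2}
 =\frac{L'(g,1)}{2\pi\lambda}.
\]
Proposition \ref{prop:series} gives $Q=v(y)$, and \eqref{eqn:projection} gives
$\pair{Q,Q}=\pair{y,y}$. This proves \eqref{eqn:lambda}.
\end{proof}

\section{Main results}\label{sect:main}

Let $\bT(n)$ be the product of the local operators $\bT(p^k)$ of the order $R$,
over $p^k\,\|\,n$. For $v\in\Pi^{U_L}$ we define
\[
 L_R(v,w)=\sum_{n\ge1}\frac{\deg(\bT(n)v,v)}{n^w}.
\]
By Lemma \ref{lem:GJ} this is $L(f,w)$ times the finite Dirichlet series
$\deg\big(\prod_{p\mid N}\cP_{L_p}(p^{-w})v,v\big)$, which is supported on the
divisors of $N/N_f$. Our first theorem covers every newform which occurs in
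$J_R$, whatever its level.

\begin{thm}\label{thm:main}
Let $R$ be any order in an indefinite quaternion algebra over $\Q$. If
$\eps(f)=1$, then $Y_{D,s}^f=0$ for all $(D,s)$. If $\eps(f)=-1$, there exist a
linear map $v\mapsto\psi_v$ from $\Pi^{U_L}$ to $S_{6,\LL}(f)$ and a point
$Q\in A(\Q)_f$ such that
\[
 v(Y_{D,s})=c_{\psi_v}(D,s)\,Q
 \qquad\text{and}\qquad
 \|\psi_v\|^2\pair{Q,Q}=\frac{L_R'(v,1)}{2\pi}
\]
for all $v$ and all $(D,s)$. The point $Q$ is non-zero if and only if
$L'(f,1)\ne0$.
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{prop:series} and
\eqref{eqn:projection}. Let $\eps(f)=-1$. The formula for $v(Y_{D,s})$ is
Proposition \ref{prop:series} for $\xi=\phi_s\otimes v$, combined with
\eqref{eqn:psi}. Since $L(f,1)=0$, we have $L_R'(v,1)=L'(f,1)\deg(\cP v,v)$. The
remaining claims now follow from \eqref{eqn:norm} and \eqref{eqn:lambda}.
\end{proof}

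\begin{thm}\label{thm:new}
Assume that $\eps(f)=-1$ and that the level of $f$ is the reduced discriminant
of $R$. Let $m=\dim\Pi^{U_L}$ be the multiplicity of $A$ in $J_R$.
\begin{enumerate}
\item The map $v\mapsto\psi_v$ is an isomorphism onto $S_{6,\LL}(f)$. For
$v\ne0$,
\[
 \pair{Q,Q}=\frac{\deg(v)\,L'(f,1)}{2\pi\,\|\psi_v\|^2}.
\]
\item If $\psi_1,\dots,\psi_m$ is any orthogonal basis of $S_{6,\LL}(f)$, then
for all $(D,s)$ and $(D',s')$
\[
 \pair{Y_{D,s}^f,Y_{D',s'}^f}=\frac{L'(f,1)}{2\pi}\sum_{i=1}^m
 \frac{c_{\psi_i}(D,s)\,\overline{c_{\psi_i}(D',s')}}{\|\psi_i\|^2}.
\]
\item The cycles $Y_{D,s}^f$ span a space of dimension $m$ if $L'(f,1)\ne0$, and
they all vanish otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
The map is an isomorphism by Lemma \ref{lem:eigenspace} and Proposition
\ref{prop:iso}. By Lemma \ref{lem:GJ} we have $L_R(v,w)=\deg(v)L(f,w)$, so (1)
follows from Theorem \ref{thm:main}.

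By \eqref{eqn:norm}, an orthonormal basis $v_1,\dots,v_m$ is mapped to an
orthogonal basis of forms of square norm $\lambda$. For this basis (2) follows
from \eqref{eqn:projection} and \eqref{eqn:lambda}. The sum in (2) is the same
for every orthogonal basis. Finally, the $\psi_i$ are linearly independent, so
the Gram matrix in (2) has rank $m$ if $L'(f,1)\neq0$, and it is zero otherwise.
\end{proof}

Suppose that $A=E$ is an elliptic curve. If $m>0$ and $Q\ne0$, then
$v(Y_{D,s})\ne0$ for some $v\in\Hom(J_R,E)$ and some $(D,s)$. Rescaling $\theta$,
we may take this point as $Q$, so that $Q\in E(\Q)\otimes\Q$. This gives the
theorem of the introduction.

\begin{remark}
No Heegner condition remains, apart from the sign of the functional equation.
Let $K$ be any imaginary quadratic field over which $f$ has root number $-1$,
possibly ramified at primes dividing $N_f$. By \cite[\S1.2]{CST} there is an
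order $R\supseteq\OO_K$ of discriminant $N_f$ with $m\geq1$, and Theorem
\ref{thm:new} applies to it.
\end{remark}

\section{Two examples}

Suppose first that each $R_p$ contains $\Z_p\times\Z_p$ or the ring of integers
of the unramified quadratic extension of $\Q_p$. This includes the Eichler
orders, and the split, non-split and mixed Cartan orders of every level. Then
$m=1$ for every newform of level $N$ (see \cite{Gro} and \cite[\S1.2]{CST}). So
the special cycles are aligned, and the Jacobi form is determined up to a scalar
by its eigenvalues.

In particular, let $R$ be the non-split Cartan order of odd prime level $p$. By
Lemma \ref{lem:clifford}, $L$ is the lattice $L_{ns}$ of \cite{KS}. Let
$\pi^+:X_{ns}^+(p)\to E$ be a modular parametrization, and let $v$ be its
composite with the double cover $X_{ns}(p)\to X_{ns}^+(p)$. Put
$Q_{D,s}^+=\frac12v(Y_{D,s})$. For $p\nmid D$ these are the points of \cite{KS},
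with elliptic points given their usual weights, by \cite[Proposition 10.2]{KS}.

\begin{coro}\label{coro:cartan}
Let $E/\Q$ have conductor $p^2$ and odd analytic rank. Up to a scalar, there is
a unique non-zero $\psi_E\in S_{6,\LL}$ with
$\bT_\ell\psi_E=a_\ell(E)\psi_E$ for all $\ell\nmid2p$. For a suitable choice of
the scalar there is $Q\in E(\Q)\otimes\Q$ such that, for all $(D,s)$, including
those with $p\mid D$,
\[
 Q_{D,s}^+=c_{\psi_E}(D,s)\,Q
 \qquad\text{and}\qquad
 \pair{Q,Q}=\frac{\deg(\pi^+)\,L'(E,1)}{4\pi\,\|\psi_E\|^2}.
\]
\end{coro}

\begin{proof}
Here $L^\vee/L\simeq\Z/2p^2$ and $W_p$ is $s\mapsto-s$, which fixes every Jacobi
form of even weight. As $\eps_p=1$, the Atkin-Lehner condition in
\eqref{eqn:eigenspace} is automatic. Apply Theorems \ref{thm:main} and
\ref{thm:new}, with $\psi_E=\psi_v/2$ and $\deg(v)=2\deg(\pi^+)$.
\end{proof}

The second example shows that alignment in the Jacobian fails for general
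orders. Let $f$ be the twist by $\chi_{-7}$ of the newform of level $11$. It has
level $539$ and analytic rank $1$ \cite{Cre}. The order
\[
 R=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in M_2(\Z) :
 77\mid c,\ \ 7\mid a-d\right\}
\]
has reduced discriminant $539$. The group $R_7^\times$ is generated by the
scalars and the pro-$7$ Iwahori subgroup, and its determinants are squares.
Hence $\Pi_7$ has the same invariants under it as an unramified principal
series, and they have dimension $2$. At every other prime the invariants form a
line. Thus $m=2$. By Theorem \ref{thm:new}, the space $S_{6,\LL}(f)$ has
dimension $2$ and the cycles $Y_{D,s}^f$ span a plane.

\end{document}
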